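# Enumeration of curves with any number of nodes and one further singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give explicit formulas for the number of plane curves of degree $d$, through the appropriate number of generic points, that have $\delta$ nodes and one further singularity of codimension $k$. The formulas cover every $\delta$ and every singularity with $k\le 9$, provided $2d\ge\delta+k+3$. They also cover an infinite class of singularities of unbounded codimension, with no restriction on $d$ or $\delta$. The main tool is that Mikhalkin's lattice paths compute the torus-equivariant class of a Severi variety, and not only its degree.

## 1 Introduction

Counting plane curves with prescribed singularities is among the oldest problems of enumerative geometry. Put $\delta_d=d(d+3)/2$. Basu and Mukherjee [2] settled the following question for $k\le6$ and $d$ large enough.

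**Question 1.1.** What is the number of curves of degree $d$ through $\delta_d-(k+1)$ generic points that have a node and a given singularity of codimension $k$?

Here we allow a larger $k$ and remove the restriction on the number of nodes.

**Question 1.2.** What is the number of curves of degree $d$ through $\delta_d-(k+\delta)$ generic points that have $\delta$ nodes and a given singularity of codimension $k$?

The curves we count are reduced but may be reducible. Singularities are taken up to topological equivalence. The *codimension* $k(X)$ of a type $X$ is that of the equisingular stratum in a miniversal deformation. Besides the simple singularities $A_k,D_k,E_k$, we will meet
$$T_{pq}:\ x^p+x^2y^2+y^q=0,\qquad Z_{11}:\ xy^3+x^5=0,$$
of codimension $p+q$ and $10$. The only non-simple types with $k\le9$ are $T_{44}$ (the ordinary quadruple point), $T_{45}$ and $T_{36}$ [1].

An infinitely near point is *satellite* if it lies on two exceptional curves, and *free* otherwise.

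**Definition 1.3.** A singularity at $p$ is *polygonal* if the strict transforms of the curve are smooth at all free points, except $p$ itself and possibly one point of the first exceptional curve.

For example, $y^p=x^q$ is polygonal whenever $p\le q\le 2p+1$. Every type with $k\le9$ is polygonal, except for
$$A_5,\ A_6,\ A_7,\ A_8,\ A_9,\ D_8,\ D_9.\tag{1.1}$$

**MAIN THEOREM.** *Let $X$ be a singularity of codimension $k$, and let $\delta,n\ge0$. Let $\mathcal N(A_1^\delta X,n)$ be the number of plane curves of degree $d$ through $\delta_d-(\delta+k+n)$ generic points whose singularities are $\delta$ unordered nodes and a marked point of type $X$ lying on $n$ generic lines.*

*(i) If $X$ is polygonal, then $\mathcal N(A_1^\delta X,n)$ is given by (2.2) and the explicit sum (3.2), for all $d$, $\delta$ and $n$.*

*(ii) If $X$ is one of the types (1.1), then $\mathcal N(A_1^\delta X,n)$ is the linear combination of such sums given by (3.3)–(3.9), for all $\delta$ and $n$, provided $2d\ge\delta+k+3$.*

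*In particular, Question 1.2 has an explicit answer for every $\delta$ and every singularity of codimension at most $9$, in this range of degrees.*

**Remark 1.4.** For $\delta=1$ this contains the main theorem of [2], with weaker hypotheses on the degree. For instance, $d\ge k+3$ for $A_k$ becomes $2d\ge k+4$. We do not obtain formulas for $A_k$ or $D_k$ with $k\ge10$, so Question 1.2 remains open in its full generality.

Kazarian [11] computed the numbers of curves with any singularities of total codimension at most $7$. Basu and Mukherjee [3] later answered Question 1.2 for $\delta+k\le8$, which is the best general range known to us. Both papers treat arbitrary surfaces, while we treat only the plane. Kerner [12, 13] counts curves with one or two singular points, with formulas for infinite families of "linear" types. Li and Tzeng [16] and Rennemo [18] proved that all these numbers are polynomial in $d$ for large $d$, without giving formulas.

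For unbounded $\delta$, nodal curves were counted by Caporaso and Harris [4] and by Mikhalkin [17]. Ganor and Shustin [7] count tropically the curves with one additional cusp. Divisor relations for one cusp, tacnode or triple point go back to Diaz and Harris [6].

Our proof of (i) combines Mikhalkin's theorem with Knutson's recursion for equivariant classes [15]. For (ii) we follow the strategy of [2, 3] of computing the boundary contributions to an Euler class. We determine these contributions for all $\delta$, and we solve the resulting relations for a different term.

## 2 Overview

Let $\mathcal D\cong\mathbb P^{\delta_d}$ be the space of curves of degree $d$. Let $\mathcal F=\mathbb PT\mathbb P^2$ be the space of flags $(p,\ell)$, with tautological line bundle $\mathbb L$. Write $H$ and $a$ for the hyperplane classes of $\mathcal D$ and $\mathbb P^2$, and put $\lambda=c_1(\mathbb L^*)$. On $\mathcal F$ we have
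$$\langle a^3\rangle=0,\qquad\langle a^2\lambda\rangle=1,\qquad\langle a\lambda^2\rangle=-3,\qquad\langle\lambda^3\rangle=6 .$$

**Step 1.** Let $\mathcal P$ be a type of germ with a marked direction, and let $X$ be the underlying singularity. Consider the triples $(C,p,\ell)$ such that $C$ has type $\mathcal P$ at $(p,\ell)$ and its other singularities are exactly $\delta$ nodes. Let $Z(\mathcal P,\delta)\subset\mathcal D\times\mathcal F$ be the closure of this set. Its expected dimension is $\delta_d-\delta-k(X)$, or one more if the direction is unconstrained. We will see that there are no larger components in the cases we use.

Let $[\mathcal P]_\delta$ be the class of the union of the components of expected dimension. Put $[\mathcal P]=\sum_\delta[\mathcal P]_\delta z^\delta$, and define $[X]$ on $\mathcal D\times\mathbb P^2$ in the same way. Set
$$\mathcal N(A_1^\delta\mathcal P,n,m)=\langle H^\bullet a^n\lambda^m,[\mathcal P]_\delta\rangle,\tag{2.1}$$
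where the power of $H$ is dictated by dimension.

Generic point and line conditions are transverse and miss the boundary. This follows from generic smoothness, applied to the variety of triples together with points on $C$ and lines through $p$. Hence
$$\mathcal N(A_1^\delta X,n)=\tfrac1s\,\mathcal N(A_1^\delta\mathcal P,n,0)\qquad\text{or}\qquad\mathcal N(A_1^\delta X,n)=\mathcal N(A_1^\delta\mathcal P,n,1).\tag{2.2}$$
The first formula applies if a germ of type $X$ has exactly $s$ directions of type $\mathcal P$. The second applies if almost all its directions have type $\mathcal P$.

**Step 2.** For a polygonal type, the fibre of $Z(\mathcal P,\delta)$ over a flag is made up of Severi varieties of toric surfaces. The class $[\mathcal P]_\delta$ is determined by the equivariant class of this fibre, which we express through lattice paths.

**Step 3.** On $Z(\mathcal PA_k,\delta+1)$ there is a natural rational section of a line bundle. It vanishes to order two where a node collides with the $A_k$ point to form an $A_{k+2}$ point. Once its other zeros and poles are known, we can solve for $[\mathcal PA_{k+2}]_\delta$. An Euler characteristic estimate limits these zeros and poles to a short list that does not depend on $\delta$. The types $D_k$ are treated in the same way.

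Section 3 states the formulas and Section 4 collects the results we quote. Section 5 carries out Step 2 and Section 6 carries out Step 3. The proof is completed in Section 7.

## 3 Algorithm

### 3.1 Polygonal singularities

Let $\nu$ be an unordered list of pairs of integers $(p_i,q_i)$ with $1\le p_i\le q_i\le2p_i$. Let $|\nu|$ be its length, and put $P=\sum p_i$ and $Q=\sum q_i$. A germ with a direction $\ell$ has *type* $\mathcal P_\nu$ if, in some local coordinates with $\ell$ along the $x$-axis, its branches are
$$x=t^{p_i},\qquad y=c_it^{q_i}+c_i't^{q_i+1}+\cdots,\tag{3.1}$$
subject to three conditions:

- $c_i\neq0$ for all $i$;
- $c_i'\ne0$ whenever $\gcd(p_i,q_i)>1$;
- the curves $\{(t^{p_i},c_it^{q_i})\}$ are pairwise distinct.

Blow up $p$, then $\ell$, and then only satellite points. One sees that a germ has type $\mathcal P_\nu$ for some $\nu$ exactly when no free point other than $p$ and $\ell$ is multiple. So these types, with $P\ge2$, give all polygonal singularities. The direction is unconstrained exactly when $Q=P$.

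We need the following types. A hat indicates an unconstrained direction. For the other types, $s=1$ in (2.2), except that $s=3$ for $\mathcal PD_4$.

| type | $\nu$ | type | $\nu$ | type | $\nu$ |
|---|---|---|---|---|---|
| $\hat A_1$ | $(1,1)^2$ | $\mathcal PD_5^\vee$ | $(2,2)(1,2)$ | $\hat T_{44}$ | $(1,1)^4$ |
| $\mathcal PA_2$ | $(2,3)$ | $\mathcal PD_6$ | $(1,1)(1,2)^2$ | $\hat T_{45}$ | $(1,1)^2(2,2)$ |
| $\mathcal PA_3$ | $(1,2)^2$ | $\mathcal PD_7$ | $(1,1)(2,4)$ | $\hat T_{55}$ | $(2,2)^2$ |
| $\mathcal PA_4$ | $(2,4)$ | $\mathcal PE_6$ | $(3,4)$ | $\mathcal PT_{36}$ | $(1,2)^3$ |
| $\mathcal PD_4$ | $(1,1)^2(1,2)$ | $\mathcal PE_7$ | $(2,3)(1,2)$ | $\mathcal PT_{37}$ | $(1,2)(2,4)$ |
| $\mathcal PD_5$ | $(1,1)(2,3)$ | $\mathcal PE_8$ | $(3,5)$ | $\mathcal PZ_{11}$ | $(1,1)(3,4)$ |

Let $\Delta_d$ be the set of lattice points $(i,j)$ with $i,j\ge0$ and $i+j\le d$. Order it by $\varphi(i,j)=i-\epsilon j$, where $\epsilon>0$ is a small rational number. We view a subset $\gamma\subset\Delta_d$ as a path by joining its points in increasing order.

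The Newton diagram of $\nu$ is the convex path from $(0,P)$ to $(Q,0)$ with steps $(q_i,-p_i)$. For $d\ge Q$, let $\Delta(\nu,d)$ be the part of $\Delta_d$ on or above this diagram. For a path $\gamma\subset\Delta(\nu,d)$ from $(0,d)$ to $(d,0)$, define $\mu_\pm(\gamma)$ by Mikhalkin's recursion.

- Suppose $\gamma$ has a left turn (for $\mu_+$) or a right turn (for $\mu_-$), and take the first one. Let $\gamma'$ be obtained by cutting off the triangle $T$ at this corner. Let $\gamma''$ be obtained by replacing the corner with the opposite vertex of the parallelogram it spans. Then
$$\mu_\pm(\gamma)=2\operatorname{Area}(T)\,\mu_\pm(\gamma')+\mu_\pm(\gamma''),$$
where a path that leaves $\Delta(\nu,d)$ counts as $0$.
- If there is no such turn, then $\mu_\pm(\gamma)$ is $1$ for a terminal path and $0$ otherwise.

The terminal path for $\mu_+$ follows the line $i+j=d$ in primitive steps. The terminal paths for $\mu_-$ follow the rest of the boundary. They take unit steps along the axes, and the steps $(q_i,-p_i)$ in some order along the diagram.

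Put $\mu_{\nu,d}(\gamma)=\mu_+(\gamma)\mu_-(\gamma)$. Put $\mu_{\nu,d}(\gamma)=0$ for all other $\gamma$, and also when $d<Q$. Finally set
$$\operatorname{mult}(\gamma)=\mu_{\nu,d}(\gamma)+\mu_{\nu',d-1}\big(\gamma-(0,1)\big).$$
The second term is present only if $(1,2)\in\nu$, and $\nu'$ is then $\nu$ with one copy of $(1,2)$ removed.

**Theorem 3.1.** *Let $k$ be the codimension of the singularity underlying $\mathcal P_\nu$. Put $r=\delta_d-\delta-k-3$ if $Q>P$, and $r=\delta_d-\delta-k-2$ if $Q=P$. For all $d$ and $\delta$,*
$$\mathcal N(A_1^\delta\mathcal P_\nu,n,m)=\sum_{\substack{\gamma\subset\Delta_d\\|\gamma|=r+1}}\operatorname{mult}(\gamma)\Big\langle a^n\lambda^m\prod_{(i,j)\in\Delta_d\setminus\gamma}\big(1+(d-3j)a+(i-j)\lambda\big),[\mathcal F]\Big\rangle.\tag{3.2}$$

### 3.2 The remaining singularities

For larger $k$, the direction in $\mathcal PA_k$ and $\mathcal PD_k$ is the repeated tangent. Let $\pi:\mathcal D\times\mathcal F\to\mathcal D\times\mathbb P^2$ be the projection.

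**Theorem 3.2.** *In each relation below, the coefficients of $z^\delta$ on the two sides agree if $2d\ge\delta+k+4$, where $k$ is the codimension of the type on the left.*

$$(6\lambda+6a)[\mathcal PA_3]=[\mathcal PA_4]+2z[\mathcal PA_5]-2[\mathcal PD_4]-4z[\mathcal PD_5^\vee]\tag{3.3}$$

$$(7\lambda+6a)[\mathcal PA_4]=[\mathcal PA_5]+2z[\mathcal PA_6]-4[\mathcal PD_5]-7z[\mathcal PE_6]\tag{3.4}$$

$$\begin{aligned}(8\lambda+6a)[\mathcal PA_5]={}&[\mathcal PA_6]+2z[\mathcal PA_7]-4[\mathcal PD_6]-5[\mathcal PE_6]-6z[\mathcal PE_7]\\&-12z[\hat T_{44}]-8z^2[\hat T_{45}]-16z^3[\hat T_{55}]\end{aligned}\tag{3.5}$$

$$\pi_*\big((6\lambda+6a)[\mathcal PD_6]\big)=[D_7]+2z[D_8]-2[E_7]-24z[T_{44}]-8z^2[T_{45}]\tag{3.6}$$

$$\pi_*\big((7\lambda+6a)[\mathcal PD_7]\big)=[D_8]+2z[D_9]-5[E_8]-8z[T_{45}]-7z^2[Z_{11}]\tag{3.7}$$

$$\pi_*\big((9\lambda+6a)[\mathcal PA_6]\big)=[A_7]+2z[A_8]-4[D_7]-8[E_7]-11z[E_8]\tag{3.8}$$

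$$\begin{aligned}\pi_*\big((10\lambda+6a)[\mathcal PA_7]\big)={}&[A_8]+2z[A_9]-4[D_8]-14[E_8]-36[T_{44}]\\&-24z[T_{36}]-22z[T_{45}]-8z^2[T_{37}]-40z^2[T_{55}]\end{aligned}\tag{3.9}$$

Solve these relations, in order, for the term with coefficient $2z$. This expresses $\mathcal PA_5$, $\mathcal PA_6$, $\mathcal PA_7$, $D_8$, $D_9$, $A_8$ and $A_9$ through polygonal types. For example,
$$\begin{aligned}2\,\mathcal N(A_1^\delta\mathcal PA_5,n,m)={}&6\,\mathcal N(A_1^{\delta+1}\mathcal PA_3,n,m+1)+6\,\mathcal N(A_1^{\delta+1}\mathcal PA_3,n+1,m)\\&-\mathcal N(A_1^{\delta+1}\mathcal PA_4,n,m)+2\,\mathcal N(A_1^{\delta+1}\mathcal PD_4,n,m)+4\,\mathcal N(A_1^\delta\mathcal PD_5^\vee,n,m).\end{aligned}$$

## 4 Review of the results used

### 4.1 Codimension

For a singular germ $Y$, let $m$, $b(Y)$, $\delta(Y)$ and $\mu(Y)=2\delta(Y)-b(Y)+1$ be its multiplicity, number of branches, delta invariant and Milnor number. Let $q$ run over the centres of the minimal embedded resolution, with multiplicities $m_q$, and count $p$ as free. Then [22, 14]
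$$\delta(Y)=\sum_q\binom{m_q}2,\qquad k(Y)=\sum_q\binom{m_q+1}2-\#\{q\text{ free}\}-1 .$$
Put $\sigma(Y)=k(Y)-\delta(Y)+b(Y)$.

**Lemma 4.1.** *We have $\sigma(Y)=2(m-1)+\sum_{q\ne p\text{ free}}(m_q-1)$. If $Y$ is not simple, then $\sigma(Y)\ge6$. Equality holds only if*

*(a) $m=4$ and one blowup makes the curve smooth, or*

*(b) $Y$ is $T_{36}$, $T_{37}$ or $y^3=x^7$.*

**Proof.** Summing the proximity equalities along each branch gives $\sum_{q\text{ satellite}}m_q=m-b(Y)$, and the formula follows. A non-simple germ has $m\ge4$, or has $m=3$ and a triple point on the first exceptional curve. In the first case, $\sigma=6$ gives (a). In the second case, all points of the curve on the second exceptional curve are free, and $\sigma=6$ forces them to be smooth. The three partitions of $3$ then give (b). ∎

### 4.2 Deformations

**Theorem 4.2.** *(1) (Zariski; see [10].) A family of reduced curves with total delta invariant $\delta_0$ has codimension at least $\delta_0$ in $\mathcal D$. If equality holds, its general member is nodal.*

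*(2) ([9].) If a reduced curve has total Tjurina number less than $4(d-1)$, then $\mathcal D$ is a simultaneous versal deformation of all its singular points.*

We use the following normal forms and weights $(w_x,w_y)$. With these weights, each equation has degree equal to the Coxeter number.

| $A_n$ | $D_n$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|
| $y^2+x^{n+1}$ | $xy^2+x^{n-1}$ | $y^3+x^4$ | $y^3+yx^3$ | $y^3+x^5$ |
| $(1,\frac{n+1}2)$ | $(2,n-2)$ | $(3,4)$ | $(4,6)$ | $(6,10)$ |

**Theorem 4.3** (Brieskorn, Grothendieck; see [20]). *The base of the miniversal deformation of a simple singularity is the quotient of a Cartan subalgebra $\mathfrak h$ by the Weyl group. Scalar multiplication on $\mathfrak h$ corresponds to the weights above. The singularities of the fibre over $v\in\mathfrak h$ are given by the system of roots vanishing on $v$.*

### 4.3 Lattice paths

Take affine coordinates with $p=(0,0)$ and $\ell=\{y=0\}$. The two axes and the line at infinity form a triangle. Let $C$ be a reduced curve containing no side of the triangle, with normalization $\tilde C$. Its *genus* is $g=1-\chi(\mathcal O_{\tilde C})$, and its *punctures* are the points of $\tilde C$ over the triangle.

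Consider the curves of degree $d$ and genus $g$ such that

- $(x,y)$ vanishes to orders $(p_i,q_i)$ on the branches at $p$;
- every other branch on the triangle meets the triangle with multiplicity one.

Their Newton polygon is the convex hull of $\Delta(\nu,d)$, and they have $|\nu|+3d-P-Q$ punctures. Put
$$r=|\nu|+3d-P-Q+g-1.\tag{4.1}$$
Let $V(\nu,d,g)\subset\mathcal D$ be the closure of the union of the $r$-dimensional components of this family.

Let $\mathbb K$ be the field of Puiseux series, with its non-archimedean absolute value. Choose generic rational numbers $0\ll M_1\ll\dots\ll M_r$ and generic points $\xi_s\in(\mathbb K^*)^2$ with $|\xi_s^u|=\exp(M_s\varphi(u))$ for $u\in\mathbb Z^2$. For $f=\sum f_ux^{u_1}y^{u_2}$, call $u$ *dominant at* $\xi_s$ if $|f_u\xi_s^u|$ is maximal.

**Theorem 4.4** (Mikhalkin). *Let $f$ be a curve of $V(\nu,d,g)$ over $\mathbb K$ passing through $\xi_1,\dots,\xi_r$. There is a path $\gamma=\{u_0<\dots<u_r\}$ from $(0,d)$ to $(d,0)$ such that $u_{s-1}$ and $u_s$ are the smallest and largest exponents dominant at $\xi_s$. Each path $\gamma$ arises from exactly $\mu_{\nu,d}(\gamma)$ curves.*

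If all the pairs are coprime, this is [17, Theorems 1 and 2]. In general the tropical curves have ends of weight $\gcd(p_i,q_i)$. The correspondence theorem with such ends is in [19, Theorem 2] and [21]; the multiplicity is still the product of the doubled areas of the triangles. In the lattice path algorithm the weights of the ends affect only the terminal paths; see [8, §3] and [5, §3]. If the polygon is a segment, the curves are unions of lines through $p$ and the statement is immediate.

## 5 Transversality and the equivariant class

The first lemma is the logarithmic form of Zariski's dimension count.

**Lemma 5.1.** *(1) A family of reduced curves of genus $g$ with $N$ punctures, containing no side of the triangle, has dimension at most $N+g-1$.*

*(2) The general member of each component of $V(\nu,d,g)$ has type $\mathcal P_\nu$ at $(p,\ell)$. Away from $p$ it is nodal, and it meets the triangle transversally at smooth points.*

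**Proof.** Near a general member, normalize the family simultaneously. A tangent vector gives a vector field along $\tilde C$. Contracting it with $dx\wedge dy/xy$ gives a $1$-form on $\tilde C$ with at most simple poles at the punctures. This map is injective and its target has dimension $N+g-1$, which proves (1).

In case (2), every such form therefore occurs. A component of $C$ of degree $d_0$ and genus $g_0$ has $d_0$ punctures at infinity and at least one elsewhere. If $d_0\ge2$, it has at least two elsewhere, namely a zero and a pole of $x/y$. The bundle of forms then has degree at least $2g_0+2$, so any subscheme of length three imposes independent conditions. On a line, the bundle is globally generated.

Consequently none of the following can hold for the general member.

- A branch off the triangle is not immersed. All the forms would vanish there.
- Off the triangle, two branches are tangent or three branches meet. The values of the forms at two or three points would satisfy a linear relation.
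- $c_i'=0$ for a pair with $\gcd(p_i,q_i)>1$. Near this puncture the form is, up to a constant, $\big(\dot c_i/c_i+(c_i'/c_i)^{\cdot}\,t+\cdots\big)\,dt/t$, where the dot is the derivative in the family. Its second coefficient would always vanish.
- Two branches at $p$ have the same leading curve, or two other punctures have the same image. Their residues would satisfy a linear relation. But these residues are independent, because each component has punctures both at infinity and elsewhere. ∎

**Proposition 5.2.** *Let $X$ be the singularity underlying $\mathcal P_\nu$, and put $g=\binom{d-1}2-\delta(X)-\delta$. The numbers $r$ of Theorem 3.1 and of (4.1) agree. The fibre of $Z(\mathcal P_\nu,\delta)$ over $(p,\ell)$ has dimension at most $r$, and its $r$-dimensional part is*
$$V(\nu,d,g)\ \cup\ y\cdot V(\nu',d-1,g+1),$$
*where the second set occurs only if $(1,2)\in\nu$.*

**Proof.** The multiplicities at $p$ and at the infinitely near point $\ell$ are $P$ and $Q-P$. By Lemma 4.1, $\sigma(X)=P+Q-3$ if $Q>P$, and $\sigma(X)=2P-2$ if $Q=P$. Since $\delta_d=3d+\binom{d-1}2-1$, the two values of $r$ agree.

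By homogeneity, the fibre is the closure of the set of curves with type $\mathcal P_\nu$ at $(p,\ell)$ and $\delta$ nodes. Each component is invariant under the stabilizer of the flag. Hence its general member $C$ contains neither the $y$-axis nor the line at infinity.

Suppose $\ell\not\subset C$. Since $p_i\le q_i\le2p_i$, the orders of $(x,y)$ on the branches at $p$ are at least $(p_i,q_i)$ in any coordinates adapted to the flag. So $C$ has at most $|\nu|+3d-P-Q$ punctures, with equality only if it satisfies the conditions defining $V(\nu,d,g)$. Now apply Lemma 5.1(1).

Suppose $C=\ell\cup C'$. Then $\ell$ is a branch of type $(1,2)$, and $C'$ has type $\mathcal P_{\nu'}$ and genus $g+1$. The same argument applies to $C'$, and (4.1) gives the same $r$.

The reverse inclusion follows from Lemma 5.1(2). ∎

Let $\mathbb T$ be the product of the diagonal torus of $GL_3$ with the scalars acting on equations. The coordinate $f_u$ has a nonzero weight $w_u$. The cone over a $\mathbb T$-invariant cycle $W$ in $\mathcal D$ has an equivariant class $[W]_{\mathbb T}$ in the polynomial ring $H^*_{\mathbb T}(\mathrm{pt})$.

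Following Knutson [15], we attach to an effective invariant $r$-cycle $W$ integers $v_\gamma(W)$, indexed by subsets $\gamma$ with $r+1$ elements. They are additive in $W$. For irreducible $W$, let $u$ be the largest exponent such that $f_u\not\equiv0$ on $W$.

- If $r=0$, then $W$ is the monomial with exponent $u$, and $v_{\{u\}}(W)=1$.
- If $r>0$, put $W'=W\cdot\{f_u=0\}$ and $v_{\gamma'\cup\{u\}}(W)=v_{\gamma'}(W')$.

All other $v_\gamma(W)$ are zero. Since $w_u[W]_{\mathbb T}=[W']_{\mathbb T}$ and the ring is a domain, induction gives
$$[W]_{\mathbb T}=\sum_\gamma v_\gamma(W)\prod_{u\in\Delta_d\setminus\gamma}w_u.\tag{5.1}$$

**Proposition 5.3.** *We have $v_\gamma\big(V(\nu,d,g)\big)=\mu_{\nu,d}(\gamma)$.*

**Proof.** Let $\Pi_s$ be the hyperplane of curves through $\xi_s$. We first prove a claim about an arbitrary effective invariant $r$-cycle $W$.

*Claim. If $M_1\ll\dots\ll M_r$, then $W\cdot\Pi_1\cdots\Pi_r$ is finite, and it is a sum of effective cycles of degrees $v_\gamma(W)$. For each point $f$ of the cycle indexed by $\gamma=\{u_0<\dots<u_r\}$, the largest exponent of $f$ is $u_r$, and every exponent dominant at $\xi_s$ lies between $u_{s-1}$ and $u_s$ in our order.*

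The case $r=0$ is clear. Let $W$ be irreducible with largest exponent $u_r$, and assume the claim for $W'$. Work in the linear space spanned by the monomials with exponent at most $u_r$. As $M_r\to\infty$, the hyperplane $\Pi_r$ converges there to $\{f_{u_r}=0\}$. By continuity of roots, $W\cdot\Pi_1\cdots\Pi_r$ converges to $W'\cdot\Pi_1\cdots\Pi_{r-1}$, with multiplicities.

Let $f$ be a point of the first cycle, close to a point $f'$ of the second with index $\{u_0,\dots,u_{r-1}\}$. The assertions at $\xi_1,\dots,\xi_{r-1}$ are strict inequalities, so they pass from $f'$ to $f$. At $\xi_r$, the term with exponent $u_{r-1}$ is larger than all earlier terms once $M_r$ is large. Finally $f_{u_r}\ne0$. Otherwise $f$ would be one of the points $f'$, and none of these vanishes at $\xi_r$. This proves the claim.

Now take $W=V(\nu,d,g)$. The zero-cycle is reduced, because the points are generic. Let $f$ have index $\{u_s\}$, and let $\{u_s'\}$ be its path from Theorem 4.4. Then
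$$u_{s-1}\le u'_{s-1}<u_s'\le u_s\qquad\text{for all }s.$$
Hence $u_s=u_s'$ for $0<s<r$. The same holds at the two ends, because $u_0'$ and $u_r'$ are the extreme points of $\Delta_d$. ∎

## 6 Closure and Euler class contribution

Let $X$ be $A_e$ with $3\le e\le7$, or $D_{e+3}$ with $e=3,4$. Assume $2d\ge\delta+k(X)+4$, and put $Z=Z(\mathcal PX,\delta)$. By Theorem 4.2(2), $Z$ has the expected dimension.

In a germ of type $\mathcal PX$, the branches tangent to $\ell$ have an equation
$$(y-\phi(x))^2=\rho\,x^{e+1}+O(x^{e+2}),\qquad\rho\ne0 .$$
The coefficient $\rho$ is a rational section over $Z$ of $(T\mathbb P^2/\mathbb L)^{2}\otimes\mathbb L^{*(e+1)}$. This line bundle has first Chern class
$$(e+3)\lambda+6a.\tag{6.1}$$

Let $\partial Z$ be the closed set where the marked germ does not have type $\mathcal PX$. Then $\rho$ is regular and nonzero off $\partial Z$. Let $B\subset\partial Z$ be a prime divisor of $Z$ along which $\rho$ has nonzero order. Let $(C,p,\ell)$ be a general point of $B$, and let $Y$ be the germ of $C$ at $p$.

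Call $B$ *vertical* if $\pi$ contracts it. Put $\varepsilon=2$ if $B$ is vertical, and $\varepsilon=1$ otherwise. Vertical divisors do not contribute to (3.6)–(3.9), so we consider them only for $X=A_3,A_4,A_5$.

### 6.1 Reduction to a local problem

**Lemma 6.1.** *The curve $C$ is reduced and $\mathcal D$ is versal at $C$. Away from $p$, the singularities of $C$ are $\delta-j$ nodes, for some $j\ge0$. The order of $\rho$ along $B$ can be computed in the miniversal deformation of $Y$, on the closure $Z_j$ of the locus with a marked point of type $\mathcal PX$ and $j$ nodes.*

**Proof.** Non-reduced curves have codimension at least $2d-1$ in $\mathcal D$. Those with a triple component have codimension at least $2d$. On $Z$, the point $p$ is singular and $\ell$ lies in the kernel of the Hessian. So the triples in $Z$ with non-reduced curve form a set of dimension at most $\delta_d-2d+2<\dim B$. Hence $C$ is reduced.

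The image of $B$ in $\mathcal D$ therefore has codimension at most $\delta+k(X)+2\le2d-2$. By Theorem 4.2(1), the total delta invariant of $C$ is at most $2d-2$, with equality only if $C$ is nodal. The Tjurina number of a germ is at most $\mu\le2\delta$, and it is $1$ for a node. So Theorem 4.2(2) applies.

Thus $Z$ is locally a union of products $Z_j\times\Sigma_{\delta-j}\times\mathbb C^N$. Here $\Sigma_i$ is the closure of the $i$-nodal locus in the deformation space of the other singular points. Up to a unit, $\rho$ is pulled back from $Z_j$. A divisor along which it has nonzero order is therefore the product of a divisor of $Z_j$ with a component of $\Sigma_{\delta-j}\times\mathbb C^N$. The lemma follows because our point is general on $B$. ∎

Fix a local branch of $Z_j$ on which $\rho$ has nonzero order. Take an arc $f_t$ in this branch that starts at our point and otherwise lies in the open stratum. In a Milnor ball, $f_t=f_{1,t}\cdots f_{c,t}$ splits into $c$ irreducible components. Their limits give a decomposition $Y=Y_1\cup\dots\cup Y_c$.

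**Lemma 6.2.** *Every component passes through the marked point, and*
$$\sigma(Y)\le\sigma(X)+\varepsilon .$$
*If equality holds, then each component has genus zero and carries exactly one branch of $X$, and $j=k(Y)-k(X)-\varepsilon$.*

**Proof.** Write $f_t=f_t'f_t''$, where $f_t'$ collects the components through the marked point. Suppose $f_t''$ is not a unit. The germ $f_0'$ does not have type $\mathcal PX$, since otherwise $\rho$ would have a finite nonzero limit.

Translate $f_t''$ by a small generic vector. For $t\ne0$ a small translation preserves the singularities, so the translated family lies in $Z_j$. At $t=0$ we obtain points of $\partial Z$, arbitrarily close to ours, with smaller multiplicity at the marked point. This is impossible: near a general point of $B$, the set $\partial Z$ equals $B$ and the type is constant. Hence every component passes through the marked point, and $c\le b(X)$.

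The normalization of $\{f_t=0\}$ has $c$ components and $b(Y)$ boundary circles. Computing its Euler characteristic gives
$$1-\mu(Y)+2\big(\delta(X)+j\big)\le2c-b(Y),$$
with equality exactly when all the components have genus zero. So
$$j\le\delta(Y)-b(Y)+c-\delta(X).$$
Also $B$ lies over the equisingular stratum of $Y$, and comparing dimensions gives $k(Y)\le k(X)+j+\varepsilon$. Adding the last two inequalities proves the lemma. ∎

### 6.2 Simple limits

Let $Y$ be simple. A smooth curve tangent to $\ell$ meets $X$, and hence $Y$, with multiplicity at least $4$. So $\ell$ is tangent to $Y$ and $B$ is not vertical. It follows that $Z_j$ is a curve.

By Theorem 4.3, its branches are the images of the lines in $\mathfrak h$ with root system $X+jA_1$. Each Weyl orbit of rays in such lines contains exactly one fundamental coweight ray. These rays correspond to the vertices of the Dynkin diagram of $Y$ whose complement is $X+jA_1$. Let $v$ be the number of such vertices. A line consists of two rays, so the $v$ corresponding lines together cover $Z_j$ twice.

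Along one of these lines, the curve is rescaled by $(x,y)\mapsto(t^{w_x}x,t^{w_y}y)$. Suppose the marked direction is not parallel to the $y$-axis. Then $\rho$ is multiplied by $t^{2w_y-(e+1)w_x}$, so its total order is
$$\tfrac v2\,\big(2w_y-(e+1)w_x\big).\tag{6.2}$$
Unless $Y=D_4$, the direction converges to the $x$-axis, so the limit has type $\mathcal PY$.

The standard miniversal families have degree at most $3$ in $y$. So the marked direction can be parallel to the $y$-axis only if a line $x=\text{const}$ is a component. This happens only for the line $x=0$ in the $D_n$ family. That line meets the rest of the curve twice, which forces $X=A_3$.

For $X=A_3$ and $Y=D_n$ there are three cases.

- For $Y=D_4$, each of the three branches of $Z_0$ consists of conics with a tangent line. Each gives order $-2$ at one of the three directions of type $\mathcal PD_4$.
- For $Y=D_5$ we have $j=1$, and the curves are $x\big(y^2+x(x-t^2)^2\big)=0$. Exchanging the weights in (6.2) gives order $-4$ along $\mathcal PD_5^\vee$.
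- For $Y=D_6$ we have $j=2$, and the curves are $x\big(y^2+(x-t^2)^4\big)=0$. The order is $0$.

All other cases follow from the Dynkin diagrams and (6.2).

| $X$ | $Y$ | $j$ | $v$ | order | $X$ | $Y$ | $j$ | $v$ | order |
|---|---|---|---|---|---|---|---|---|---|
| $A_e$ | $A_{e+1}$ | 0 | 2 | $1$ | $A_5$ | $E_6$ | 0 | 1 | $-5$ |
| $A_e$ | $A_{e+2}$ | 1 | 2 | $2$ | $A_5$ | $E_7$ | 1 | 1 | $-6$ |
| $A_e$, $e\ge4$ | $D_{e+1}$ | 0 | 2 | $-4$ | $A_6$ | $E_7$ | 0 | 1 | $-8$ |
| $A_e$ | $D_{e+3}$ | 2 | 1 | $0$ | $A_6$ | $E_8$ | 1 | 1 | $-11$ |
| $D_{e+3}$ | $D_{e+4}$ | 0 | 1 | $1$ | $A_7$ | $E_8$ | 0 | 1 | $-14$ |
| $D_{e+3}$ | $D_{e+5}$ | 1 | 1 | $2$ | $D_6$ | $E_7$ | 0 | 1 | $-2$ |
| $A_4$ | $E_6$ | 1 | 2 | $-7$ | $D_7$ | $E_8$ | 0 | 1 | $-5$ |

### 6.3 Non-simple limits

We have $\sigma=3$ for $A_3,A_4$, $\sigma=4$ for $A_5,A_6$, and $\sigma=5$ for $A_7,D_6,D_7$. By Lemmas 4.1 and 6.2, a non-simple $Y$ can occur only in two situations:

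- $X=A_5$ and $B$ is vertical;
- $X=A_7$, $D_6$ or $D_7$, and $B$ is not vertical.

In both, equality holds in Lemma 6.2, and $Y$ is as in Lemma 4.1(a) or (b). In case (a), different $Y_i$ have no common tangent.

Fix the decomposition of $Y$, and let the factors $f_i$ vary in a large finite-dimensional space. Consider the map sending $(f_i)$ to $f=\prod f_i$ in the deformation space of $Y$. The cokernel of its differential is the quotient by the ideal generated by the $f/f_i$. Its length $\sum_{i<i'}Y_i\cdot Y_{i'}$ is conserved. So the map has constant rank, and it is a submersion onto a submanifold containing every arc that splits in this way. We may therefore compute orders on the space of tuples $(f_i)$, with the flag fixed, and add over the decompositions.

Write $\sim$ for equality up to a unit. Suppose $Y_i$ is a node or a cusp that is not tangent to $\ell$. Put $n_i=1$ for a node and $n_i=2$ for a cusp. By Weierstrass preparation, its genus zero deformations tangent to $\ell$ at the origin are
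$$f_i=(x+\psi_i(y))^2-U_i(y)\,y\,(y-s_i)^{n_i}=x^2+2b_ixy+c_iy^2-\theta_iy+\cdots.\tag{6.3}$$
Here $\psi_i(0)=0$, $U_i$ is a unit, $s_i$ is a free parameter and $\theta_i\sim s_i^{n_i}$. The omitted terms have order at least three and are divisible by $y^2$. The branch at the origin is
$$y=\theta_i^{-1}x^2+2b_i\theta_i^{-2}x^3+\cdots.\tag{6.4}$$

**The case $X=A_5$.** The direction $\ell$ is general, so neither $Y_i$ is smooth. Hence each is a node or a cusp, and $Y$ is $T_{44}$, $T_{45}$ or $T_{55}$. These have $3$, $1$ and $1$ decompositions respectively.

By (6.4), contact of order three means $\theta_1=\theta_2$. For general $\ell$ we have $b_1\neq b_2$, so $\rho\sim\theta_1^{-4}$. On the locus $\theta_1=\theta_2$, the function $\theta_1$ vanishes to order $n_1n_2$ along $B=\{s_1=s_2=0\}$. The total orders are
$$\hat T_{44}:\ -12,\qquad\hat T_{45}:\ -8,\qquad\hat T_{55}:\ -16 .$$

**The case $X=D_6$.** In case (b) all three $Y_i$ are smooth and $\rho$ is a unit. In case (a), the two components carrying the tangent branches have intersection number at least $2$. So $Y_1$ is a node or a cusp, $Y_2$ is smooth and tangent to $\ell$, and $Y_3$ is smooth.

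There is no further equation, and $\rho\sim\theta_1^{-2}$ has order $-2n_1$. There are $12$ choices of $(Y_2,Y_3)$ for $T_{44}$, and $2$ for $T_{45}$. The total orders are
$$T_{44}:\ -24,\qquad T_{45}:\ -8 .$$

**The case $X=D_7$.** Let $f_1$ carry the $A_4$ branch, so that $\delta(Y_1)\ge2$. In case (b) this forces $Y_1=A_4$, and $\rho$ is a unit. In case (a), $Y_2$ is smooth and $Y_1$ is $D_4$, $D_5$ or $E_6$. The type $D_4$ does not deform to $A_4$.

The only condition on $f_2$ is that it passes through the origin. So the order is the one found for $A_4$ in §6.2. The germ $T_{45}$ is the union of $D_5$ and a transverse branch in two ways. The germ $Z_{11}$ is the union of $E_6$ and a transverse branch in one way. The total orders are
$$T_{45}:\ -8,\qquad Z_{11}:\ -7 .$$

**The case $X=A_7$, with $Y$ as in (a).** Since $Y_1\cdot Y_2\ge4$, each $Y_i$ is a node or a cusp.

Suppose first that $\ell$ is tangent to neither. Contact of order four means $\theta_1=\theta_2$ and $b_1=b_2$. Then $f_1-f_2\sim y^2$, so the two branches differ by a unit times $\theta_1^{-3}x^4$. Thus $\rho\sim\theta_1^{-6}$ has order $-6n_1n_2$.

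In the limit, $b_1=b_2$ says that the pencil spanned by the two tangent cones contains $y^2$. This pencil has no base point, so it contains exactly two squares, and the tangent cone of a cusp is one of them. Each decomposition of $T_{44}$, $T_{45}$, $T_{55}$ therefore gives $2$, $1$, $0$ such directions. The contributions are $-36$, $-12$ and $0$.

Now suppose $\ell$ is tangent to $Y_2$. Write $f_2=-\theta_2y+Gx^2+2G'xy+\cdots$, where $G\to0$. Contact of order four with (6.4) gives $\theta_2=G\theta_1$ and $G'=Gb_1+O(\theta_1)$. So $G'\to0$, and $Y_2$ is a cusp. Its genus zero deformations through the flag are
$$x=\alpha t+t^2,\qquad y=\beta t^2+t^3U(t),$$
where $\alpha,\beta$ are free and $U$ is a unit. Substituting into (6.3) gives
$$f_1=(\alpha^2-\theta_1\beta)\,t^2+\big(2\alpha(1+b_1\beta)-\theta_1U(0)\big)\,t^3+(\text{unit})\,t^4 .$$
The first two coefficients must vanish, which determines $\alpha\sim\theta_1$ and $\beta\sim\theta_1$. The branches then differ by a unit times $\theta_1^{-1}\alpha^{-4}x^4$. So $\rho\sim\theta_1^{-10}$ has order $-10n_1$. This contributes $-10$ for $T_{45}$, and $-20$ for each of the two cusps of $T_{55}$. The total orders are
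$$T_{44}:\ -36,\qquad T_{45}:\ -22,\qquad T_{55}:\ -40 .$$

**The case $X=A_7$, with $Y$ as in (b).** Here $Y_1$ is smooth, $Y_2$ is $A_3$ or $A_4$, and $Y_1\cdot Y_2=4$. After a change of coordinates,
$$f_1=y,\qquad f_2=y^2-2\alpha(x)y+x^4,\qquad\alpha=\alpha_0+\alpha_1x+\cdots .$$
In the limit $\alpha_0=\alpha_1=0$, and $\rho\sim\alpha_0^{-2}$. The nodes of $f_2$ correspond to the double roots of $\alpha-x^2$ and $\alpha+x^2$.

For $T_{36}$, both functions vanish to order two in the limit, and $f_2$ has one node. Each sign gives an equation $\alpha_0\sim\alpha_1^2$, and hence order $-4$. There are two signs and three decompositions.

For $T_{37}$, we may assume that $\alpha-x^2$ vanishes to order three in the limit. Now $f_2$ has two nodes. So $\alpha_0\sim\alpha_1^2$, and $\alpha-x^2=U(x)(x-s)^2(x-s')$ with $U$ a unit. Together these give $s^2s'\sim s^2\big(s+O(s')\big)^2$. Since $\alpha_0\not\equiv0$, we get a single smooth branch $s'\sim s^2$, on which $\alpha_0\sim s^4$.

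The total orders are
$$T_{36}:\ -24,\qquad T_{37}:\ -8 .$$

## 7 Euler class computation

**Proof of Theorem 3.1.** Let $W$ be the $r$-dimensional part of the fibre in Proposition 5.2. By (5.1) and Proposition 5.3,
$$[W]_{\mathbb T}=\sum_\gamma\operatorname{mult}(\gamma)\prod_{u\notin\gamma}w_u .$$
The cycle $[\mathcal P_\nu]_\delta$ is swept out by $W$ as the flag moves. Pull it back to the space of coordinate triangles. This space is an iterated affine bundle over $\mathcal F$, so it has the same cohomology.

There, the coordinate $f_{ij}$ is a section of
$$\mathcal O_{\mathcal D}(1)\otimes\mathcal O_{\mathbb P^2}(d)\otimes\mathbb L^{*i}\otimes(T\mathbb P^2/\mathbb L)^{*j}.$$
So the class of the cycle is obtained from $[W]_{\mathbb T}$ by the substitution
$$w_{ij}=H+(d-3j)a+(i-j)\lambda .$$
Pairing with $H^\bullet a^n\lambda^m$ gives (3.2). ∎

**Proof of Theorem 3.2.** The divisor of $\rho$ represents the product of (6.1) with $[\mathcal PX]_\delta$. Section 6 lists the types $Y$ that occur in this divisor, with their orders. In each case $j=k(Y)-k(X)-\varepsilon$ nodes are absorbed, which gives the factor $z^j$.

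Conversely, Theorem 4.2(2) applies to every curve with such a $Y$ and $\delta-j$ nodes. So every component of that stratum has the expected dimension and occurs with the computed order. Collecting terms gives (3.3)–(3.5). Applying $\pi_*$ gives (3.6)–(3.9). ∎

**Proof of the Main Theorem.** Part (i) follows from Theorem 3.1, Proposition 5.2 and (2.2).

For part (ii), let $X$ be one of the types (1.1), of codimension $k$. We obtain $[X]_\delta$ or $[\mathcal PX]_\delta$ from the coefficient of $z^{\delta+1}$ in the relation whose left side has codimension $k-2$. This requires $2d\ge\delta+k+3$. Every other non-polygonal term in that coefficient is determined by an earlier relation. For each such term, the number of nodes plus the codimension is at most $\delta+k$, so the same bound suffices. ∎

**Remark 7.1.** The bound in Theorem 3.2 cannot be lowered by one. For $d=3$, pairing the constant term of (3.3) with $H^2a^2\lambda$ would give $0=-2$. The missing contribution comes from cubics containing $\ell$ twice.

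## Appendix A. Low degree checks

**The number $\mathcal N(A_1A_3,0)$ for $d=4$.** Here $\nu=(1,2)^2$, and six lattice points lie below the diagram. The product of their weights has degrees $200$, $52$ and $-42$ against $H$, $a$ and $\lambda$. Each path omits one further point.

The paths of the first kind that contribute omit $(0,2)$, $(1,3)$, $(1,2)$, $(2,2)$ or $(2,1)$, with multiplicities $1,2,4,1,2$. The weights of these points, counted with multiplicity, add up to $10H-20a-8\lambda$. They contribute
$$2000-1040+336=1296 .$$
The path of the second kind omits $(4,0)$, of weight $H+4a+4\lambda$. It contributes $240$. These are the known numbers of irreducible and of reducible quartics with a node and a tacnode [2, Appendix A].

**Curves with one singular point.** For large $d$, the constant terms of (3.3), (3.4), (3.5) and (3.8) give
$$\mathcal N(A_k,2)=12,\ 30,\ 79,\ 217\qquad\text{for }k=4,5,6,7 .$$
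Multiplying by $\binom{k+2}2$ gives $180$, $630$, $2212$ and $7812$. These are the leading coefficients of the polynomials $\mathcal N(A_k,0)$ in [11].

## References

[1] V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of differentiable maps*, Vol. I, Birkhäuser, 1985.

[2] S. Basu and R. Mukherjee, *Enumeration of curves with two singular points*, arXiv preprint, September 2014.

[3] S. Basu and R. Mukherjee, *Counting curves in a linear system with upto eight singular points*, arXiv:1909.00772.

[4] L. Caporaso and J. Harris, *Counting plane curves of any genus*, Invent. Math. 131 (1998).

[5] D. Corey, H. Markwig and D. Ranganathan, *Counting tropical curves in $\mathbb P^1\times\mathbb P^1$: computation & polynomiality properties*, arXiv:2212.11097.

[6] S. Diaz and J. Harris, *Geometry of the Severi variety*, Trans. Amer. Math. Soc. 309 (1988).

[7] Y. Ganor and E. Shustin, *Enumeration of plane unicuspidal curves of any genus via tropical geometry*, arXiv:1807.11443.

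[8] A. Gathmann and H. Markwig, *The Caporaso–Harris formula and plane relative Gromov–Witten invariants in tropical geometry*, arXiv:math/0504392.

[9] A. A. du Plessis and C. T. C. Wall, *Singular hypersurfaces, versality, and Gorenstein algebras*, J. Algebraic Geom. 9 (2000).

[10] J. Harris, *On the Severi problem*, Invent. Math. 84 (1986).

[11] M. È. Kazarian, *Multisingularities, cobordisms, and enumerative geometry*, Uspekhi Mat. Nauk 58 (2003).

[12] D. Kerner, *Enumeration of singular algebraic curves*, Israel J. Math. 155 (2006).

[13] D. Kerner, *On the enumeration of complex plane curves with two singular points*, Int. Math. Res. Not. (2010).

[14] S. Kleiman and R. Piene, *Enumerating singular curves on surfaces*, Contemp. Math. 241 (1999).

[15] A. Knutson, *A compactly supported formula for equivariant localization and simplicial complexes of Białynicki-Birula decompositions*, arXiv:0801.4092.

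[16] J. Li and Y.-J. Tzeng, *Universal polynomials for singular curves on surfaces*, arXiv:1203.3180.

[17] G. Mikhalkin, *Enumerative tropical algebraic geometry in $\mathbb R^2$*, J. Amer. Math. Soc. 18 (2005).

[18] J. V. Rennemo, *Universal polynomials for tautological integrals on Hilbert schemes*, arXiv:1205.1851.

[19] E. Shustin, *Tropical and algebraic curves with multiple points*, arXiv:0904.2834.

[20] P. Slodowy, *Simple singularities and simple algebraic groups*, Lecture Notes in Math. 815, Springer, 1980.

[21] I. Tyomkin, *Tropical geometry and correspondence theorems via toric stacks*, Math. Ann. 353 (2012).

[22] C. T. C. Wall, *Notes on the classification of singularities*, Proc. London Math. Soc. 48 (1984).
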